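\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\Ehr}{\operatorname{Ehr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lam}[1]{\langle\lambda,#1\rangle}

\title[$q$-Ehrhart positivity for polypositroids]{$q$-Ehrhart positivity for lattice path matroids\\ and polypositroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Chapoton's $q$-Ehrhart polynomials of all integral polypositroids have positive coefficients for every $q\geq 1$. This range is optimal. The case $q=1$ is the Ehrhart positivity proved by Ferroni, Morales, and Panova for lattice path matroids, and by Li and Shao for polypositroids. Our result comes from an exact Euler--Maclaurin formula for exponential sums whose weights are positive for every real exponent. We also show that these sums are coefficient-wise monotone under inclusion, and that their positivity survives adding multiples of the standard simplex and of its negative.
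\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

By Ehrhart's theorem \cite{Ehr}, the number of lattice points in the $t$-th dilate of a lattice polytope $P\subseteq\R^n$ is a polynomial $\ehr_P(t)$. One calls $P$ \emph{Ehrhart positive} if no coefficient of this polynomial is negative. Lattice points often carry a natural statistic, such as the area under a path. To record it, fix $\lambda\in\R^n$ and put
\[
\ehr_{P,\lambda}(t)=\sum_{x\in tP\cap\Z^n}e^{\lam{x}},\qquad t=1,2,\dots
\]
This is, in a unique way, a linear combination of functions $t^je^{at}$ with $a$ real. It therefore has Taylor coefficients at $t=0$, and for $\lambda=0$ these are the Ehrhart coefficients.

Call $\lambda$ \emph{admissible} for $P$ if $\lam{\cdot}$ takes nonnegative integer values at the vertices of $P$ and is constant on no edge. For such $\lambda$ and real $q>0$ there is a unique polynomial $\Ehr_{P,\lambda}(q;X)$ in $X$ with
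\[
\Ehr_{P,\lambda}(q;[t]_q)=\sum_{x\in tP\cap\Z^n}q^{\lam{x}},\qquad [t]_q=1+q+\dots+q^{t-1}.
\]
This is the \emph{$q$-Ehrhart polynomial}, introduced by Chapoton \cite{Cha} for integral $\lambda$; see also \cite{BK}. At $q=1$ it equals $\ehr_P(X)$.

We are interested in matroid base polytopes and their relatives. De Loera, Haws, and K\"oppe \cite{DHK} conjectured that all matroids are Ehrhart positive. Ferroni confirmed this for uniform matroids \cite{Fer1} and refuted it in general \cite{Fer2}, and Ferroni, Jochemko, and Schr\"oter \cite{FJS} proposed that it holds for positroids. Ferroni, Morales, and Panova proved it for snakes \cite{FMP1} and then for all lattice path matroids \cite{FMP2}. Li and Shao treated series-parallel matroids and found a transversal counterexample \cite{LS1}. Most recently, they settled the positroid conjecture by proving that all integral \emph{polypositroids}, in the sense of Lam and Postnikov \cite{LP}, are Ehrhart positive \cite{LS2}.

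All of these results concern $q=1$. Our main theorem covers every admissible statistic and every $q\geq1$.

\begin{theorem}\label{thm:main}
Let $P$ be an integral polypositroid and let $\lambda$ be admissible for $P$. For every real $q\geq1$, all coefficients of $\Ehr_{P,\lambda}(q;X)$, from the constant term to the leading term, are positive.
\end{theorem}

For instance, the theorem applies to a lattice path matroid with paths weighted by area. In that setting the conclusion fails for every $0<q<1$, already for $\mathsf U_{2,4}$. To our knowledge, the case $q>1$ is new even for hypersimplices.

We deduce Theorem~\ref{thm:main} from the following formula, which places no restriction on $\lambda$. Integrals over faces use Lebesgue measure normalized by the lattice parallel to the face, and the integral over a point is evaluation.

\begin{theorem}\label{thm:EM}
Let $P\subseteq\R^n$ be an integral polypositroid. There are continuous functions $\alpha_F\colon\R^n\to(0,\infty)$, one for each nonempty face $F$ of $P$, such that
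\begin{equation}\label{eq:EM}
\ehr_{P,\lambda}(t)=\sum_{F}\alpha_F(\lambda)\int_{tF}e^{\lam{x}}\,dx
\end{equation}
for all $\lambda\in\R^n$ and $t>0$. In particular, if $\lam{\cdot}\geq0$ on $P$, then all Taylor coefficients of $\ehr_{P,\lambda}(t)$ are nonnegative.
\end{theorem}

Identities of the shape \eqref{eq:EM} hold for every lattice polytope when $\lambda$ is near $0$, by work of Berline and Vergne \cite{BV}, but the weights may have either sign. The last assertion of Theorem~\ref{thm:EM} is strictly stronger than Ehrhart positivity, as Example~\ref{ex:pyramid} shows.

Section~\ref{sec:ref} contains two refinements. The first says that the Taylor coefficients increase under inclusion of polypositroids, which extends the inequality for lattice path matroids in \cite[\S4.2]{FMP2}. The second gives positivity in $t$ for the polytopes $tP+k\Delta-l\Delta$, where $\Delta$ is the standard simplex.

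The proof does not use any earlier positivity theorem, so it also gives a short new proof of the main results of \cite{FMP2} and \cite{LS2}. It does borrow ideas from earlier work. Integral kernels related to divided differences, with boundary corrections read off from the kernels, are used by Li and Shao \cite{LS2} together with an inclusion--exclusion recurrence. We instead attach a rank-one kernel to each $\lambda_i$ and work one vertex cone at a time. Our auxiliary variables in $[0,1]$ descend from the beta-function formula for fences in \cite{FMP1} and from the statistics of Kahane \cite{Kah} and Huang \cite{Hua}. The noncrossing structure of the vertex cones is due to Lam and Postnikov \cite{LP}.

\section{Background}

Throughout, $n\geq2$ and $x(S)=\sum_{i\in S}x_i$ for $S\subseteq[n]$.

\subsection{Generalized permutohedra and polypositroids}

A \emph{generalized permutohedron} is a polytope $Q\subseteq\R^n$ whose edges are parallel to vectors $e_i-e_j$. We use the following standard facts \cite{Fuj,LP}. The function $f_Q(S)=\max_{x\in Q}x(S)$ is submodular. For each $\sigma\in S_n$, a single vertex $v_\sigma(Q)$ maximizes all $\omega$ in the chamber $\omega_{\sigma(1)}\geq\dots\geq\omega_{\sigma(n)}$. The face maximizing a given $\omega$ is the convex hull of the $v_\sigma(Q)$ over the chambers containing $\omega$. A Hausdorff limit of generalized permutohedra is again one, and each $v_\sigma$ is continuous and Minkowski additive.

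An \emph{arc} is a proper nonempty cyclic interval of $[n]$. Fix $r\in\R$. For a vector $c=(c_I)$ indexed by arcs, put
\[
P(c)=\{x\in\R^n: x([n])=r,\ x(I)\leq c_I\text{ for every arc }I\}.
\]
A \emph{polypositroid} is a generalized permutohedron $P$ of this form. One may always take $c_I=f_P(I)$.

Base polytopes of positroids are integral polypositroids \cite{LP}. For the lattice path matroid with lower path $L$ and upper path $U$ this is visible directly: its polytope is cut out of $[0,1]^n$ by lower and upper bounds on the sums $x_1+\dots+x_m$ \cite{KMR}. In positive rank, the area between a path and $L$ is given by $\lambda_i=\text{const}-i$, which is admissible.

\subsection{Brion's formulas}

Write $z_i=e^{\lambda_i}$, and suppose that the $z_i$ are distinct. For a generalized permutohedron $Q$, not necessarily integral, define
\[
R_\sigma(z)=\prod_{i=1}^{n-1}\frac{z_{\sigma(i)}}{z_{\sigma(i)}-z_{\sigma(i+1)}},
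\qquad
B_\lambda(Q)=\sum_{\sigma\in S_n}e^{\lam{v_\sigma(Q)}}R_\sigma(z).
\]
Note that $B_\lambda(Q)$ is continuous in $Q$.

\begin{theorem}[Brion \cite{Bri}]\label{thm:brion}
Let $Q$ be a generalized permutohedron. For a vertex $v$, let $U_v$ be the set of vectors $e_i-e_j$ that point from $v$ along the edges of $Q$.
\begin{enumerate}
\item[(i)] If $Q$ is integral, then $B_\lambda(Q)=\sum_{x\in Q\cap\Z^n}e^{\lam{x}}$.
\item[(ii)] If $Q$ is simple, then $\sum_{\sigma:\,v_\sigma(Q)=v}R_\sigma(z)=\prod_{u\in U_v}(1-z^u)^{-1}$ for every vertex $v$.
\item[(iii)] If $Q$ is simple, then $\int_Qe^{\lam{x}}dx=\sum_ve^{\lam{v}}\prod_{u\in U_v}(-\lam{u})^{-1}$.
\end{enumerate}
\end{theorem}

To match this with the usual statement \cite{Bar}, observe that the normal cone at $v$ is tiled by chambers. After dualizing and discarding cones that contain lines, the sum in (ii) becomes the generating function of the cone spanned by $U_v$. Moreover, linearly independent vectors $e_i-e_j$ form a lattice basis of their span.

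\subsection{Generic polypositroids}

Two arcs $I,J$ \emph{cross} if $I\cap J$, $I\setminus J$, $J\setminus I$ and $[n]\setminus(I\cup J)$ are all nonempty. In that case $I\cap J$ and $I\cup J$ are arcs.

\begin{definition}
The vector $c$ is \emph{generic} if $P(c)\neq\varnothing$ and the following hold.
\begin{enumerate}
\item[(G1)] $c_I+c_J>c_{I\cap J}+c_{I\cup J}$ whenever $I$ and $J$ cross.
\item[(G2)] $\sum_Ia_Ic_I\neq ar$ for every relation $\sum_Ia_I\mathbf 1_I=a\mathbf 1_{[n]}$ whose support $\{I:a_I\neq0\}$ is nonempty and minimal.
\end{enumerate}
\end{definition}

Up to scaling, (G2) involves finitely many relations. The vector $g_I=|I|(n-|I|)$ satisfies (G1), the difference of the two sides being $2|I\setminus J||J\setminus I|$. Perturb it slightly, so that it is still positive, still satisfies (G1), and has $\sum a_Ig_I\neq0$ for every relation in (G2). We fix this $g$.

\begin{lemma}\label{lem:perturb}
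Let $P$ be a polypositroid. For all small $\varepsilon>0$ the vector $f_P+\varepsilon g$ is generic, and the polytopes $P_\varepsilon=P(f_P+\varepsilon g)$ have the same normal fan. They converge to $P$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
The polytopes $P_\varepsilon$ decrease to $P$. Condition (G1) follows from the submodularity of $f_P$, and each relation in (G2) excludes at most one value of $\varepsilon$. The point determined by $x([n])=r$ and $n-1$ further independent equations $x(I)=f_P(I)+\varepsilon g_I$ is an affine function of $\varepsilon$. So is its slack in every other inequality. The signs of these slacks are therefore constant for small $\varepsilon>0$, and they determine the normal fan.
\end{proof}

\section{The weighted Ehrhart function of a polypositroid}

In this section we prove Theorems~\ref{thm:EM} and~\ref{thm:main}. We encode the faces of a generic polypositroid by families of intervals, assign a positive weight to each family, and check that these weights turn the integral form of Brion's formula into the discrete form.

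\subsection{Faces and nestings}

\begin{definition}
Let $J$ be a finite linearly ordered set. A \emph{nesting} on $J$ is a family $\Phi$ of proper nonempty intervals of $J$, each with a sign $\sgn(H)=\pm1$, such that:
\begin{enumerate}
\item[(i)] any two members are nested or disjoint;
\item[(ii)] every $H\in\Phi\cup\{J\}$ has a \emph{private} element, meaning one that lies in no member of $\Phi$ strictly contained in $H$.\end{enumerate}
The nesting is \emph{complete} if $|\Phi|=|J|-1$.
\end{definition}

A subfamily of a nesting is a nesting. In a complete nesting $\Psi$, each $H\in\Psi\cup\{J\}$ has exactly one private element $\iota(H)$. For $H\in\Psi$, let $\widehat H$ be the smallest set of $\Psi\cup\{J\}$ strictly containing $H$, and put
\begin{equation}\label{eq:u}
u_H=\sgn(H)\,\bigl(e_{\iota(\widehat H)}-e_{\iota(H)}\bigr),\qquad \delta_H=-\lam{u_H}.
\end{equation}

Now let $c$ be generic and let $G$ be a face of $P(c)$. An arc $I$ is \emph{tight} on $G$ if $x(I)=c_I$ for all $x\in G$. For each tight arc $I$, record $I$ with sign $+$ if $n\notin I$, and record $[n]\setminus I$ with sign $-$ if $n\in I$. Call the resulting family $\Phi(G)$.

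\begin{lemma}\label{lem:faces}
For generic $c$, the polytope $P(c)$ is a simple generalized permutohedron. For each vertex $v$, the family $\Phi(v)$ is a complete nesting on $[n]$, and $G\mapsto\Phi(G)$ is a bijection from the faces containing $v$ to the subfamilies of $\Phi(v)$. The edges of $G$ at $v$ have directions $u_H$ for $H\in\Phi(v)\setminus\Phi(G)$.
\end{lemma}

\begin{proof}
By (G2), the indicator vectors of the arcs tight at $v$ are linearly independent together with $\mathbf 1_{[n]}$. Hence $P(c)$ is simple of dimension $n-1$, the family $\Phi(v)$ has $n-1$ distinct members, and we have the stated bijection.

If two tight arcs $I,J$ crossed, then
\[
c_I+c_J=v(I\cap J)+v(I\cup J)\leq c_{I\cap J}+c_{I\cup J},
\]
contrary to (G1). Crossing is unaffected by taking complements, and noncrossing sets that avoid $n$ are nested or disjoint. A member without a private element would be a disjoint union of smaller members, contradicting independence. The element $n$ is private to $[n]$. So $\Phi(v)$ is a complete nesting.

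Finally, for $H\in\Phi(v)$, a set $H'\in\Phi(v)\cup\{[n]\}$ contains exactly one of $\iota(H)$ and $\iota(\widehat H)$ if and only if $H'=H$. Moving along $u_H$ therefore relaxes the constraint of $H$ and preserves all the others.
\end{proof}

\subsection{Kernels and the weight of a nesting}

A \emph{kernel} is a continuous function $K(\theta,\theta')$ on $[0,1]^2$. We multiply kernels with one another, and with continuous functions $W$ on $[0,1]$, by the rules
\begin{gather*}
(KK')(\theta,\theta')=\int_0^1K(\theta,\eta)K'(\eta,\theta')\,d\eta,\\
(WK)(\theta,\theta')=W(\theta)K(\theta,\theta'),\qquad
(KW)(\theta,\theta')=K(\theta,\theta')W(\theta').
\end{gather*}
Functions are multiplied pointwise. The formal sums $W+K$ then form an associative algebra. For $i\in[n]$ define
\[
\kappa_i(\theta)=\frac1{1-\theta+\theta z_i},\qquad
\Pi_i(\theta,\theta')=z_i\kappa_i(\theta)\kappa_i(\theta'),\qquad
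p_i(\theta)=\theta z_i\kappa_i(\theta).
\]
Since $p_i'=z_i\kappa_i^2$, $p_i(0)=0$ and $p_i(1)=1$, we have
\begin{equation}\label{eq:diag}
\int_0^\theta\Pi_i(\eta,\eta)\,d\eta=p_i(\theta),\qquad
\int_\theta^1\Pi_i(\eta,\eta)\,d\eta=1-p_i(\theta).
\end{equation}
The derivative of $\log(\kappa_b/\kappa_a)$ is $(z_a-z_b)\kappa_a\kappa_b$. So for $z_a\neq z_b$,
\begin{equation}\label{eq:loewner}
\int_0^1\kappa_a(\theta)\kappa_b(\theta)\,d\theta=\frac{\lambda_a-\lambda_b}{z_a-z_b}.
\end{equation}

\begin{lemma}\label{lem:eigen}
Suppose that $\lambda_a\neq\lambda_b$, and let
\[
A^+=p_a+\frac{\Pi_a}{\lambda_a-\lambda_b},\qquad
A^-=(1-p_a)+\frac{\Pi_a}{\lambda_b-\lambda_a}.
\]
Then $A^+\Pi_b=\Pi_bA^+=\dfrac{z_a}{z_a-z_b}\,\Pi_b$ and $A^-\Pi_b=\Pi_bA^-=\dfrac{z_b}{z_b-z_a}\,\Pi_b$.
\end{lemma}

\begin{proof}
By \eqref{eq:loewner}, multiplying $\Pi_b$ by $A^+$ on either side replaces the factor $\kappa_b$ on that side by
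\[
\theta z_a\kappa_a\kappa_b+\frac{z_a\kappa_a}{z_a-z_b}
=\frac{z_a\kappa_a\kappa_b}{z_a-z_b}\bigl(\theta(z_a-z_b)+1-\theta+\theta z_b\bigr)
=\frac{z_a}{z_a-z_b}\,\kappa_b.
\]
The second claim follows because $A^-=1-A^+$.
\end{proof}

\begin{definition}\label{def:weight}
Let $\Phi$ be a nesting on $J$. For $H\in\Phi$, let $\Phi|H$ be the nesting on $H$ formed by the members strictly contained in $H$. The set $J$ is partitioned into its private elements and the maximal members of $\Phi$. Define the kernel $K_J^\Phi$ recursively as the product, from left to right, of one factor for each part. A private element $i$ contributes $\Pi_i$, and a maximal member $H$ contributes the function
\[
W_H^{\Phi|H}(\theta)=
\begin{cases}
\int_0^\theta K_H^{\Phi|H}(\eta,\eta)\,d\eta&\text{if }\sgn(H)=+,\\[3pt]
\int_\theta^1K_H^{\Phi|H}(\eta,\eta)\,d\eta&\text{if }\sgn(H)=-.
\end{cases}
\]
The \emph{weight} of $\Phi$ is $\alpha(\Phi)=\int_0^1K_J^\Phi(\eta,\eta)\,d\eta$.
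\end{definition}

The product is a kernel because $J$ has a private element. By induction, $K_J^\Phi$ is nonnegative, and it is positive on $(0,1)^2$. Thus $\alpha(\Phi)$ is a positive continuous function of $\lambda\in\R^n$.

\begin{example}
Let $J=[4]$, and let $\Phi$ consist of $H=\{1,2,3\}$ with sign $+$ and $\{2\}$ with sign $-$. Then $K_H=\Pi_1(1-p_2)\Pi_3$ and $K_J=W_H\Pi_4$. At $\lambda=0$ the kernels $\Pi_i$ are identically $1$ and $p_i(\theta)=\theta$. Hence $K_H=1/2$, $W_H(\theta)=\theta/2$ and $\alpha(\Phi)=1/4$.
\end{example}

The next identity is the central step of the proof.

\begin{proposition}\label{prop:cone}
Let $\Psi$ be a complete nesting on $J$, and suppose that the $\lambda_i$ are distinct. With $\delta_H$ defined from $\Psi$ by \eqref{eq:u},
\begin{equation}\label{eq:cone}
\sum_{\Phi\subseteq\Psi}K_J^\Phi\prod_{H\in\Psi\setminus\Phi}\frac1{\delta_H}
=\Bigl(\prod_{H\in\Psi}\frac1{1-e^{-\delta_H}}\Bigr)\,\Pi_{\iota(J)}.
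\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|J|$, the case $|J|=1$ being trivial. Put $b=\iota(J)$. Then $J$ is partitioned into $\{b\}$ and the maximal members $H$ of $\Psi$. To choose $\Phi\subseteq\Psi$ is to choose, independently for each such $H$, a subfamily $\Phi_H\subseteq\Psi|H$ and whether to keep $H$ itself.

If $H$ is kept, it contributes the factor $W_H^{\Phi_H}$ to $K_J^\Phi$. If $H$ is dropped, its parts become consecutive parts of $J$, and together they contribute $K_H^{\Phi_H}$. So the left side of \eqref{eq:cone} is the ordered product of $\Pi_b$ and the elements
\[
O_H=\sum_{\Phi_H\subseteq\Psi|H}\Bigl(W_H^{\Phi_H}+\frac{K_H^{\Phi_H}}{\delta_H}\Bigr)\prod_{H'\in(\Psi|H)\setminus\Phi_H}\frac1{\delta_{H'}}.
\]

Put $a=\iota(H)$ and $C_H=\prod_{H'\in\Psi|H}(1-e^{-\delta_{H'}})^{-1}$. The function $W_H^{\Phi_H}$ depends linearly on $K_H^{\Phi_H}$, and $\delta_H=\sgn(H)(\lambda_a-\lambda_b)$. The induction hypothesis and \eqref{eq:diag} therefore give $O_H=C_HA^{\sgn(H)}$, in the notation of Lemma~\ref{lem:eigen}. By that lemma,
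\[
O_H\Pi_b=\Pi_bO_H=\frac{C_H}{1-e^{-\delta_H}}\,\Pi_b.
\]
Absorbing the factors $O_H$ into $\Pi_b$ one at a time yields \eqref{eq:cone}.
\end{proof}

\subsection{From vertex cones to polytopes}

\begin{proposition}\label{prop:generic}
Let $c$ be generic, let $Q=P(c)$, and suppose that the $\lambda_i$ are distinct. For every real $t>0$,
\[
B_\lambda(tQ)=\sum_{G\text{ face of }Q}\alpha(\Phi(G))\int_{tG}e^{\lam{x}}\,dx.
\]
\end{proposition}

\begin{proof}
Let $v$ be a vertex, and integrate \eqref{eq:cone} for $\Psi=\Phi(v)$ along the diagonal. By \eqref{eq:diag} and Lemma~\ref{lem:faces},
\[
\prod_{H\in\Phi(v)}\frac1{1-z^{u_H}}=\sum_{G\ni v}\alpha(\Phi(G))\prod_{H\in\Phi(v)\setminus\Phi(G)}\frac1{-\lam{u_H}}.
\]
Multiply by $e^{t\lam{v}}$ and sum over $v$. The left side becomes $B_\lambda(tQ)$ by Theorem~\ref{thm:brion}(ii). On the right, the weight $\alpha(\Phi(G))$ does not depend on $v$, and its coefficient is the integral over $tG$ by Theorem~\ref{thm:brion}(iii).
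\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EM}]
Let $\Sigma$ be the common normal fan in $\R^n$ of the polytopes $P_\varepsilon$ from Lemma~\ref{lem:perturb}. A cone $C\in\Sigma$ determines a face $G_\varepsilon(C)$ of $P_\varepsilon$. Its affine hull is parallel to $C^\perp$, and its nesting $\Phi_C$ does not depend on $\varepsilon$.

By continuity of the $v_\sigma$, the faces $G_\varepsilon(C)$ converge to the face $G(C)$ of $P$ that maximizes any $\omega$ in the relative interior of $C$. The integral over $tG_\varepsilon(C)$ tends to the integral over $tG(C)$ if $\dim G(C)=n-\dim C$, and to $0$ otherwise. Accordingly, define
\begin{equation}\label{eq:alphaF}
\alpha_F(\lambda)=\sum_{\substack{C\in\Sigma:\ G(C)=F\\ \dim C=n-\dim F}}\alpha(\Phi_C).
\end{equation}
The relative interior of the normal cone of $F$ has dimension $n-\dim F$, and it is the union of the relative interiors of the cones $C$ with $G(C)=F$. So the sum is nonempty, and $\alpha_F$ is positive and continuous.

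Apply Proposition~\ref{prop:generic} to $P_\varepsilon$ and let $\varepsilon\to0$. By Theorem~\ref{thm:brion}(i), this proves \eqref{eq:EM} for positive integers $t$ and distinct $\lambda_i$. Continuity extends it to all $\lambda$. Both sides are linear combinations of functions $t^je^{at}$ with $a$ real, so they agree for all $t>0$.

Finally, $\int_{tF}e^{\lam{x}}dx=t^{\dim F}\int_Fe^{t\lam{x}}dx$. Hence
\begin{equation}\label{eq:coeff}
[t^j]\ehr_{P,\lambda}(t)=\sum_{\dim F\leq j}\frac{\alpha_F(\lambda)}{(j-\dim F)!}\int_F\lam{x}^{\,j-\dim F}\,dx,
\end{equation}
which is nonnegative when $\lam{\cdot}\geq0$ on $P$.
\end{proof}

\subsection{From integrals to $q$-integers}

For $w>1$, define $Z_F(w)=\int_{(\log w)F}e^{\lam{x}}\,dx$.

\begin{lemma}\label{lem:Z}
Let $\lambda$ be admissible for a lattice polytope $F$, with minimum $m$ and maximum $D$ on $F$. Then $w^{-m}Z_F(w)$ is a polynomial in $w-1$ with nonnegative coefficients, of degree at most $D-m$.
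\end{lemma}

\begin{proof}
If $F$ is a point, then $Z_F(w)=w^m$. Otherwise we use induction on the dimension. Since $\lambda$ is constant on no edge, the minimum is attained at a single vertex $v$. Decompose $F$ into pyramids with apex $v$ over the facets $G\not\ni v$, and let $h_G>0$ be the lattice distance from $v$ to $G$. The polytope $s(F-v)$ is swept out by the sets $s'(G-v)$ with $0\leq s'\leq s$, so
\[
e^{-ms}Z_F(e^s)=\sum_{G\not\ni v}h_G\int_0^se^{-ms'}Z_G(e^{s'})\,ds'.
\]
Equivalently,
\[
w^{-m}Z_F(w)=\sum_{G\not\ni v}h_G\int_1^wy^{-m-1}Z_G(y)\,dy.
\]
The minimum of $\lambda$ on each such $G$ is an integer at least $m+1$. By induction, each integrand is a polynomial in $y-1$ with nonnegative coefficients, of degree at most $D-m-1$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $q=1$, take $\lambda=0$ in \eqref{eq:coeff}. The coefficient of degree $j$ is $\sum_{\dim F=j}\alpha_F(0)\operatorname{vol}(F)$, which is positive for $0\leq j\leq\dim P$.

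For $q>1$, apply \eqref{eq:EM} to the vector $(\log q)\lambda$. Since $q^t=1+(q-1)[t]_q$, we obtain
\[
\Ehr_{P,\lambda}(q;X)=\sum_F\frac{\alpha_F((\log q)\lambda)}{(\log q)^{\dim F}}\;Z_F\bigl(1+(q-1)X\bigr).
\]
Let $D$ be the maximum of $\lambda$ on $P$. By Lemma~\ref{lem:Z}, every summand is a polynomial in $X$ with nonnegative coefficients and degree at most $D$. The vertex attaining $D$ contributes a positive multiple of $(1+(q-1)X)^D$. So the coefficients of $X^0,\dots,X^D$ are all positive.
\end{proof}

\section{Refinements and examples}\label{sec:ref}

\subsection{An explicit rule for the weights}

Let $\Phi$ be a nesting on $[n]$. For each $J\in\Phi\cup\{[n]\}$, read the parts of $J$ cyclically, and let $\ell(J)$ be the largest private element of $J$. For a private element $i$ of $J$, let $\pi(i)$ be the next private element of $J$. For a maximal member $H$ inside $J$, let $o(H)$ be the preceding private element of $J$. Give the name $\theta_i$ to the variable that follows $\Pi_i$ in Definition~\ref{def:weight}. Unfolding the recursion gives
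\begin{equation}\label{eq:explicit}
\alpha(\Phi)=\int_{\mathcal O(\Phi)}\prod_{i=1}^nz_i\,\kappa_i(\theta_i)\,\kappa_{\pi(i)}(\theta_i)\,d\theta,
\end{equation}
where
\[
\mathcal O(\Phi)=\bigl\{\theta\in[0,1]^n:\ \sgn(H)\,(\theta_{o(H)}-\theta_{\ell(H)})\geq0\text{ for all }H\in\Phi\bigr\}.
\]
This is the order polytope of an oriented forest on $[n]$. At $\lambda=0$ the integrand is $1$, so $n!\,\alpha(\Phi)$ counts the linear extensions of that forest.

For example, the octahedron of $\mathsf U_{2,4}$ has twelve edges $\{x_i=1,\ x_j=0\}$. The eight with $i,j$ cyclically adjacent have weight $1/6$, and the other four have weight $1/4$. The total is $7/3$, which is the linear Ehrhart coefficient.

\subsection{Coefficient-wise monotonicity}

We write $\preceq$ for the coefficient-wise order on Taylor series in $t$.

\begin{theorem}\label{thm:mono}
Let $P\subseteq Q$ be integral polypositroids in $\R^n$, and suppose that $\lam{\cdot}\geq0$ on $Q$. Then $\ehr_{P,\lambda}(t)\preceq\ehr_{Q,\lambda}(t)$.
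\end{theorem}

\begin{proof}
We show, for arbitrary $\lambda$, that
\[
e^{-mt}\bigl(\ehr_{Q,\lambda}(t)-\ehr_{P,\lambda}(t)\bigr)\succeq0,\qquad m=\min_{x\in Q}\lam{x}.
\]
By \eqref{eq:coeff} the coefficients are continuous in $\lambda$, so we may assume that the $\lambda_i$ are distinct. The Taylor coefficients of $B_\lambda(tQ)$ are continuous in $Q$. It therefore suffices to prove that
\[
e^{-m_\varepsilon t}\bigl(B_\lambda(tQ_\varepsilon)-B_\lambda(tP_\varepsilon)\bigr)\succeq0
\]
for small $\varepsilon$, where $m_\varepsilon$ is the minimum of $\lambda$ on $Q_\varepsilon$.

For $s\in[0,1]$ put $c(s)=(1-s)f_P+sf_Q+\varepsilon g$ and $Q^s=P(c(s))$. These polytopes increase continuously from $P_\varepsilon$ to $Q_\varepsilon$. Condition (G1) holds for all $s$, and (G2) fails for only finitely many. Hence every $Q^s$ is a generalized permutohedron, and the coefficients of $B_\lambda(tQ^s)$ are continuous in $s$.

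Near a generic value of $s$ the normal fan is constant. Let $F_I$ be the possibly empty facet of $Q^s$ defined by an arc $I$, and let $u_{v,I}\in U_v$ be the edge direction leaving $F_I$ at a vertex $v$. Increasing $c_I$ moves $v$ with velocity $-u_{v,I}$. Therefore
\begin{gather*}
\frac{d}{ds}B_\lambda(tQ^s)=t\sum_I\bigl(f_Q(I)-f_P(I)\bigr)D_I(t),\\
D_I(t)=\sum_{v\in F_I}e^{t\lam{v}}\,\bigl(-\lam{u_{v,I}}\bigr)\prod_{u\in U_v}\frac1{1-z^u}.
\end{gather*}
Since $f_Q\geq f_P$, it remains to show that $e^{-m_\varepsilon t}D_I(t)\succeq0$.

Let $I'=[n]\setminus I$, and order $I$ and $I'$ along the cycle. Consider a face $G\subseteq F_I$. No other arc tight on $G$ crosses $I$, so either that arc or its complement lies strictly inside $I$ or $I'$. Record the arc with sign $+$ in the first case, and its complement with sign $-$ in the second. As in Lemma~\ref{lem:faces}, this produces nestings $\Phi_G$ on $I$ and $\Phi_G'$ on $I'$.

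At a vertex $v$ these two nestings have $n-2$ members in total, so both are complete. The edges of $F_I$ at $v$ are then given by \eqref{eq:u}, and $u_{v,I}=e_b-e_a$ with $a=\iota(I)$ and $b=\iota(I')$. Consider the bilinear form
\[
\beta(K,K')=\int_0^1K(\theta,0)K'(\theta,1)\,d\theta .
\]
By \eqref{eq:loewner},
\[
\beta(\Pi_a,\Pi_b)=z_a\,\frac{\lambda_a-\lambda_b}{z_a-z_b}=\frac{-\lam{u_{v,I}}}{1-z^{u_{v,I}}}.
\]
Apply $\beta$ to the two identities \eqref{eq:cone} for $\Phi_v$ and $\Phi_v'$, and sum over $v$ as in Proposition~\ref{prop:generic}. We get
\[
e^{-m_\varepsilon t}D_I(t)=\sum_{G\subseteq F_I}\beta\bigl(K_I^{\Phi_G},K_{I'}^{\Phi'_G}\bigr)\;t^{\dim G}\int_Ge^{t(\lam{x}-m_\varepsilon)}\,dx.
\]
The kernels are nonnegative and $G\subseteq Q_\varepsilon$, so every summand is $\succeq0$.
\end{proof}

\subsection{Adding simplices}

Let $\Delta=\operatorname{conv}(e_1,\dots,e_n)$, and write $tP+k\Delta-l\Delta$ for the Minkowski sum of $tP$, $k\Delta$ and $l(-\Delta)$. This need not be a polypositroid. When $P$ is a matroid polytope and $t=1$, Cameron and Fink \cite{CF} showed that the lattice point counts of these sums encode the Tutte polynomial.

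\begin{theorem}\label{thm:simplices}
Let $P$ be an integral polypositroid, let $k,l\geq0$ be integers, and let $\lambda\in\R^n$. There are weights $\alpha_F^{k,l}(\lambda)\geq0$ such that, for all positive integers $t$,
\[
\sum_{x\in(tP+k\Delta-l\Delta)\cap\Z^n}e^{\lam{x}}=\sum_{F\text{ face of }P}\alpha_F^{k,l}(\lambda)\int_{tF}e^{\lam{x}}\,dx.
\]
In particular, $|(tP+k\Delta-l\Delta)\cap\Z^n|$ is a polynomial in $t$ with nonnegative coefficients.
\end{theorem}

\begin{proof}
Assume first that the $\lambda_i$ are distinct. For small $\rho,\tau\geq0$, put
\[
\zeta_i=\frac{z_i-\tau}{1-\rho z_i},\qquad
M_i=\frac{1-\rho\tau}{(1-\rho z_i)(1-\tau/z_i)}=1+\frac{\rho z_i}{1-\rho z_i}+\frac{\tau}{z_i-\tau}.
\]
A direct calculation gives
\begin{equation}\label{eq:mobius}
\frac{M_a\zeta_a}{\zeta_a-\zeta_b}=\frac{z_a}{z_a-z_b}\cdot\frac{1-\rho z_b}{1-\rho z_a}=\frac{z_a}{z_a-z_b}+\frac{\rho z_a}{1-\rho z_a}.
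\end{equation}
We have $v_\sigma(\Delta)=e_{\sigma(1)}$ and $v_\sigma(-\Delta)=-e_{\sigma(n)}$. Summing two geometric series and then multiplying \eqref{eq:mobius} along $\sigma$, we find for every generalized permutohedron $Q$ that
\begin{equation}\label{eq:gf}
\begin{aligned}
\sum_{k,l\geq0}\rho^k\tau^lB_\lambda(Q+k\Delta-l\Delta)
&=\sum_\sigma\frac{e^{\lam{v_\sigma(Q)}}R_\sigma(z)}{(1-\rho z_{\sigma(1)})(1-\tau/z_{\sigma(n)})}\\
&=\frac{M_1\cdots M_n}{1-\rho\tau}\sum_\sigma e^{\lam{v_\sigma(Q)}}R_\sigma(\zeta).
\end{aligned}
\end{equation}

Now modify Definition~\ref{def:weight}. Regard all functions and kernels as defined on $[\theta_-,\theta_+]$, where $\theta_-=-\rho/(1-\rho)$ and $\theta_+=1/(1-\tau)$. Products of kernels are still integrals over $[0,1]$. In the integrals defining $W_H$ and $\alpha$, replace the endpoints $0,1$ by $\theta_-,\theta_+$. Call the resulting weight $\widetilde\alpha(\Phi)$.

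The two integrals in \eqref{eq:diag} then increase by the constants $\rho z_i/(1-\rho z_i)$ and $\tau/(z_i-\tau)$, and their sum becomes $M_i$. By \eqref{eq:mobius}, the two scalars in Lemma~\ref{lem:eigen} become $M_a\zeta_a/(\zeta_a-\zeta_b)$ and $M_a\zeta_b/(\zeta_b-\zeta_a)$. For a complete nesting $\Psi$ on $[n]$, the proof of Proposition~\ref{prop:cone} now gives
\[
\sum_{\Phi\subseteq\Psi}\widetilde\alpha(\Phi)\prod_{H\in\Psi\setminus\Phi}\frac1{\delta_H}=M_1\cdots M_n\prod_{H\in\Psi}\frac1{1-\zeta^{u_H}}.
\]
Take $Q=tP_\varepsilon$. By Theorem~\ref{thm:brion}(ii) applied to $\zeta$, and (iii) applied to $\lambda$, the series \eqref{eq:gf} equals
\[
\frac1{1-\rho\tau}\sum_{G\text{ face of }P_\varepsilon}\widetilde\alpha(\Phi(G))\int_{tG}e^{\lam{x}}\,dx.
\]

We claim that $\widetilde\alpha(\Phi)$ is a power series in $\rho,\tau$ whose coefficients are nonnegative and continuous in $\lambda\in\R^n$. It is given by \eqref{eq:explicit}, except that the variables $\theta_{\ell(J)}$ range over $[\theta_-,\theta_+]$. Split the domain according to which variables are less than $0$ and which exceed $1$. Substitute $\theta=-y/(1-y)$ in the first group and $\theta=1/(1-y)$ in the second. The measure $\kappa_i\kappa_j\,|d\theta|$ becomes, respectively,
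\[
\frac{dy}{(1-yz_i)(1-yz_j)}\ \text{ on }[0,\rho],\qquad
\frac{dy}{(z_i-y)(z_j-y)}\ \text{ on }[0,\tau].
\]
Both densities have nonnegative Taylor coefficients. Inequalities between variables in different ranges hold either always or never. So each nonempty piece is a nonnegative constant times two integrals of products of such densities, taken over the dilates by $\rho$ and by $\tau$ of fixed order polytopes. This proves the claim.

Extract the coefficient of $\rho^k\tau^l$. Then let $\varepsilon\to0$ and extend to all $\lambda$, exactly as in the proof of Theorem~\ref{thm:EM}.
\end{proof}

\subsection{The octahedron, and sharpness}

\begin{example}
Let $P$ be the base polytope of $\mathsf U_{2,4}$, and let $\lambda$ be the area. The three pairs of opposite vertices have areas $\{0,4\}$, $\{1,3\}$ and $\{2,2\}$. The Ehrhart ring is the complete intersection that identifies the three products of opposite vertices. Hence
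\[
\sum_{t\geq0}\Ehr_{P,\lambda}(q;[t]_q)\,T^t=\frac{(1+q^2T)^2}{(1-T)(1-qT)(1-q^3T)(1-q^4T)}.
\]
By partial fractions, $\Ehr_{P,\lambda}(q;X)$ equals
\[
\frac{(1+qX)\,\bigl(1+q+q(q-1)X\bigr)\,\bigl(1+q+q^2+q(1+q+2q^2)X+q^2(1+q^2)X^2\bigr)}{(1+q)(1+q+q^2)}.
\]
The coefficient of $X^4$ is negative for every $0<q<1$. So the range $q\geq1$ in Theorem~\ref{thm:main} is optimal, even for lattice path matroids.
\end{example}

\begin{example}
The hypothesis $\lam{\cdot}\geq0$ in Theorem~\ref{thm:EM} cannot be relaxed to a bound on the ratio of the extreme values. Let $P=\Delta$ and $\lambda=\varepsilon(b,-a,\dots,-a)$ with $a,b>0$. By \eqref{eq:coeff}, the coefficient of $t^n$ is $\varepsilon(b-(n-1)a)/n!+O(\varepsilon^2)$. However small $a/b$ is, this is negative for large $n$ and small $\varepsilon>0$.
\end{example}

\begin{example}\label{ex:pyramid}
Ehrhart positivity does not imply its weighted form. For a positive integer $N$, let $P\subseteq\R^4$ be the pyramid $0\leq x_1,x_2,x_3\leq Nx_4\leq N$. Its Ehrhart polynomial $\sum_{h=0}^t(Nh+1)^3$ has positive coefficients, because the power sums of exponents $0,1,2,3$ have nonnegative ones. For $\lambda=(0,0,0,s)$ we have
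\[
\ehr_{P,\lambda}(t)=(N\partial_s+1)^3\,\frac{e^{s(t+1)}-1}{e^s-1}.
\]
The coefficient of $t$ is $(N\partial_s+1)^3\psi(s)$, where $\psi(s)=s/(1-e^{-s})$. Now $\psi'''(s)=-s/30+O(s^3)$. So for fixed small $s>0$ and large $N$ this coefficient is negative, although $\lam{\cdot}\geq0$ on $P$.
\end{example}

\subsection{A remark on further strengthenings}

Theorem~\ref{thm:main} does not extend to all matroids, or even to transversal matroids, since it already fails for them at $q=1$ \cite{Fer2,LS1}. Within polypositroids we leave two questions open. First, Theorem~\ref{thm:mono} compares Taylor coefficients in $t$, and we have not proved the corresponding inequality for the coefficients in $X$. Second, our method controls the signs of the coefficients but not the shape of the sequence they form. In particular, we do not know whether the Ehrhart coefficients of every lattice path matroid are log-concave.

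\end{document}
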